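\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\reg}{reg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm-ideals}{Theorem on Regularity of Invariant Ideals}
\newtheorem*{thm-lower}{Theorem on Lower Bounds}
\newtheorem*{thm-modules}{Theorem on Equivariant Modules}
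\newtheorem*{thm-main}{Main Theorem}
\newtheorem*{thm-ext}{Theorem on Ext Modules and Colon Ideals}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Regularity of ideals invariant under an algebraic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D02, 13A50, 13D45, 14L30}
\keywords{Regularity, invariant ideals, orbits, syzygies, $\Ext$ modules}

\begin{abstract}
Let a linear algebraic group $G$ act linearly on a polynomial ring $S$, in any characteristic. We prove that a $G$-invariant ideal generated in degrees at most $d$, whose projective zero locus is a finite union of orbits, has regularity at most $C\cdot d$, where $C$ depends only on the action. For an arbitrary invariant ideal we prove a bound of Bayer--Mumford type, in which the dimension of the zero locus is replaced by a count of parameters for its orbits. For every connected group, we show that a doubly exponential dependence on the number of parameters is unavoidable. Finally, we prove that the regularity of equivariant modules admits a bound independent of the number of generators if and only if there are finitely many orbits. The upper bounds come from comparing an equivariant module with its generic hyperplane section.
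\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\kk$ be an algebraically closed field, and let $G$ be a linear algebraic group over $\kk$, not necessarily connected or reductive. We fix a representation $V$ of $G$ of dimension $n$, and write
\[S=\kk[V]=\kk[x_1,\cdots,x_n],\qquad \PP=\Proj(S).\]
By an \defi{invariant ideal} we mean a non-zero proper homogeneous ideal of $S$ that is preserved by $G$. We ask how large the Castelnuovo--Mumford regularity $\reg(I)$ of an invariant ideal can be, if $I$ is generated in degrees at most $d$.

Without symmetry the answer is a power of $d$ whose exponent is exponential in $n$ \cite{MM,BS,BM,CS}. In contrast, Raicu's formulas for symmetric monomial ideals \cite{Rai21} and for determinantal thickenings \cite{Rai18} give bounds that are linear in $d$. These two theories are strikingly parallel, and both rely on a multiplicity-free decomposition of $S$, which makes it possible to list all invariant ideals. For most actions no such list exists. We show that the growth of regularity can be controlled by the orbits alone, through the following invariant.

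\begin{definition}\label{def:BZ}
For a closed $G$-stable subset $Z\subseteq\PP$, let $Z_{\leq s}$ be the closed subset formed by the orbits in $Z$ of dimension at most $s$, and let
\[\B(Z)=\{s\geq 0:\dim(Z_{\leq s})>s\}\subseteq\{0,\cdots,n-2\}.\]
If $\B(Z)$ has $b$ elements, forming $r$ maximal intervals of consecutive integers, we set $e(Z)=n^r\cdot 2^{b-r}$.
\end{definition}

If $\dim(Z_{\leq s})\leq s$, then each $s$-dimensional orbit in $Z$ contains a dense open subset of a component of $Z_{\leq s}$, so there are finitely many such orbits. It follows that $\B(Z)$ is empty exactly when $Z$ is a finite union of orbits, and in that case $e(Z)=1$.

\begin{thm-ideals}
There is a constant $C$, depending only on $G$ and $V$, such that every invariant ideal $I$ generated in degrees at most $d$, with zero locus $Z\subseteq\PP$, satisfies
\begin{equation}\label{eq:general}
\reg(I)\leq C\cdot d^{\,e(Z)}.
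\end{equation}
In particular, if $Z$ is a finite union of orbits then
\begin{equation}\label{eq:linear}
\reg(I)\leq C\cdot d.
\end{equation}
\end{thm-ideals}

No assumption is made on the singularities or on the embedded components of the scheme defined by $I$.

\begin{example}
Suppose that $G$ is trivial. If $Z$ is finite, then (\ref{eq:linear}) is the classical linear bound for ideals with $\dim(S/I)\leq 1$. Otherwise $\B(Z)=\{0,\cdots,\dim(Z)-1\}$ and $e(Z)=n\cdot 2^{\dim(Z)-1}$, so (\ref{eq:general}) has the shape of the sharper and explicit bounds of Caviglia--Sbarra \cite{CS} and Hoa \cite{Hoa}.
\end{example}

We describe next some actions for which the theorem improves on these general bounds.

\smallskip
\noindent{\bf Representations with finitely many orbits.} If $G$ has finitely many orbits on $\PP$, then (\ref{eq:linear}) holds for all invariant ideals. This covers the settings of \cite{Rai21,Rai18}, as well as the Pfaffian thickenings of \cite{Per}. It also covers determinantal and Pfaffian thickenings in positive characteristic, ideals in the entries of a generic matrix that are invariant only under triangular row and column operations, the representation spaces of Dynkin quivers \cite{Gab}, and, in characteristic zero, the degree one pieces of $\mathbb{Z}$-graded semisimple Lie algebras \cite{Vin}.

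\smallskip
\noindent{\bf Thickenings.} The bound (\ref{eq:linear}) allows infinitely many orbits outside $Z$. It therefore applies to every invariant scheme structure on an equivariantly embedded toric, spherical or Schubert variety (with $G$ a Borel subgroup in the last case), or on the closure of a nilpotent orbit in a semisimple Lie algebra.

\smallskip
\noindent{\bf Forms in few variables.} In characteristic zero, let $G=\GL_N$ act on $V=\Sym^a(\kk^N)$. Suppose that each point of $Z$ lies in $\Sym^a(U)$ for a subspace $U\subseteq\kk^N$ of dimension at most $q$, as happens for the $q$-th secant variety of the Veronese. The points whose minimal $U$ has dimension $j$ have orbits of dimension at least $j(N-j)$, and they form a set of dimension less than $j(N-j)+\dim\Sym^a(\kk^j)$. Hence $|\B(Z)|\leq q\cdot\dim\Sym^a(\kk^q)$. For fixed $a$ and $q$, the exponent $e(Z)$ is thus bounded by a polynomial in $N$, whereas the exponent in the general bounds is exponential in $N$.

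\smallskip
\noindent{\bf Frobenius powers.} In characteristic $p>0$, Katzman \cite{Kat} asked whether $\reg(I+J^{[q]})$ is bounded linearly in $q=p^i$. Positive results under hypotheses on the dimension or on the Frobenius representation type appear in \cite{Bre,Cha,KSSZ}. Since $J^{[q]}$ is invariant when $J$ is, (\ref{eq:linear}) gives a linear bound whenever $I,J$ are invariant and the zero locus of $I+J$ is a finite union of orbits.

\smallskip
Parameters of orbits force large regularity, whatever the action. Let $\sigma_\mu(d)$ be the largest degree of a minimal first syzygy of a homogeneous ideal in $\mu$ variables generated in degrees at most $d$. By \cite{MM,BS}, there is an $\varepsilon>0$ with $\sigma_\mu(d)\geq d^{\,2^{\varepsilon\mu}}$ for all large $\mu$ and $d$.

\begin{thm-lower}
Suppose that $G$ is connected, and let $Z\subseteq\PP$ be an irreducible closed $G$-stable subset whose field of rational invariants $\kk(Z)^G$ has transcendence degree $\mu\geq 2$. There is a constant $c$ such that for every $d\geq1$ there is an invariant ideal $I$, generated in degrees at most $c\cdot d$ and with zero locus in $Z$, for which $\sigma_\mu(d)\leq c\cdot\max(d,\reg(I))$.
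\end{thm-lower}

For modules we can say exactly when a linear bound holds. Here one has to measure the representations that occur in a presentation, along with their degrees. We fix a finite dimensional subspace $E\subseteq\kk[G]$ that generates $\kk[G]$ as an algebra, is preserved by $g\mapsto g^{-1}$, and contains $1$ and the matrix coefficients of $V$.

\begin{definition}\label{def:size}
Let $d\geq 1$. A finite dimensional graded representation $W$ of $G$ has \defi{size at most $d$} if it is concentrated in degrees between $-d$ and $d$, and its matrix coefficients lie in the span $E^d$ of the $d$-fold products of elements of $E$. A degree preserving equivariant map of $S$-modules $S\oo W_1\to S\oo W_0$ has size at most $d$ if $W_0$ and $W_1$ do.
\end{definition}

For instance, if $I$ is an invariant ideal generated in degrees at most $d$, then the presentation $S\oo I_{\leq d}\to S$ of $S/I$ has size at most $d$. The size places no restriction on the dimensions of $W_0$ and $W_1$. Bounds of this kind, independent of the number of generators, were proved for FI-modules by Church and Ellenberg \cite{CE}.

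\begin{thm-modules}
Let $R$ be either $S$ or its quotient by an invariant ideal. The following are equivalent:
\begin{enumerate}
\item $G$ has finitely many orbits on $\Proj(R)$.
\item There is a constant $C$ such that $\reg(M)\leq C\cdot d$ for every equivariant graded $R$-module $M$ having a presentation over $S$ of size at most $d$.
\item For each $d$, the modules in (2) have bounded regularity.
\end{enumerate}
\end{thm-modules}

The upper bounds above have a common source. The exponent in the general bounds arises because regularity may be squared at each passage from a hyperplane section back to the module. We prove that most of these steps cost only a constant factor when the orbits are large. We write $M_{(s)}$ for the quotient of $M$ by $s$ generic linear forms.

\begin{thm-main}
There is a constant $C$ with the following property. Let $M$ have an equivariant presentation of size at most $d$, and suppose that $M$ is annihilated by a (possibly empty) set of forms of degree at most $d$, whose common zeros lie in a closed $G$-stable subset $Z\subseteq\PP$. If $0\leq s<n$ and $s\notin\B(Z)$, then
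\[\reg(M_{(s)})\leq C\cdot\max\bigl(d,\reg(M_{(s+1)})\bigr).\]
\end{thm-main}

Theorem~\ref{thm:main} gives a slightly more general statement. To prove it, we move a free resolution of $M_{(s+1)}$ by the group, and descend it to $S$ while keeping track of degrees. This gives a complex over $S$ that is exact along all orbits of dimension greater than $s$. On a generic section of codimension $s$ it fails to be exact at only finitely many points, so it bounds regularity by the method of Gruson--Lazarsfeld--Peskine \cite{GLP}. The use of the action map to obtain flatness goes back to Kleiman \cite{Kle}, and for $s\in\B(Z)$ we use the recursion of \cite{CS}. The same argument controls the $\Ext$ modules, which in the settings of \cite{Rai21,Rai18} are known explicitly.

\begin{thm-ext}
There is a constant $C$ with the following property. If $I,J$ are invariant ideals generated in degrees at most $d$, and the zero locus of $I$ is a finite union of orbits, then $S/(I:J)$ and all the modules $\Ext^j_S(S/I,S)$ have regularity at most $C\cdot d$.
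\end{thm-ext}

Our results have two limitations. The constants are not explicit and depend on $(G,V)$, so we obtain no bounds along chains of ideals in a growing number of variables. Also, $\B(Z)$ accumulates the parameters of orbits of all dimensions, while the lower bound uses a single family of orbits. We do not determine the optimal exponent when $\B(Z)\neq\emptyset$.

\medskip
\noindent{\bf Organization.} Section~\ref{sec:prelim} contains two estimates for regularity and a form of flat descent with degree bounds. In Section~\ref{sec:sections} we prove the Main Theorem, and derive the Theorem on Regularity of Invariant Ideals and the Theorem on Ext Modules and Colon Ideals. Section~\ref{sec:finite} proves the Theorem on Equivariant Modules, and Section~\ref{sec:lower} the Theorem on Lower Bounds.

\section{Preliminaries}\label{sec:prelim}

This section collects the tools for the proof of the Main Theorem. Section~\ref{subsec:admissible} describes the maps to which it applies, Section~\ref{subsec:estimates} recalls two known estimates in the form that we need, and Section~\ref{subsec:descent} explains how to descend syzygies along a flat map. All modules are finitely generated.

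\subsection{Admissible maps and generic sections}\label{subsec:admissible}

The condition of having size at most $d$ passes to subquotients, duals and finite direct sums, and size is subadditive in tensor products. The representation $S_{\leq d}$ has size at most $d$.

\begin{definition}\label{def:admissible}
Let $\phi:F_1\to F_0$ be a map of graded free $S$-modules. A form $f$ \defi{splits} $\phi$ if there is an $S$-linear map $\psi:F_0\to F_1$, homogeneous of degree $\deg(f)$ but not necessarily equivariant, such that $\phi\psi\phi=f\cdot\phi$. For a closed $G$-stable subset $Z\subseteq\PP$, we call $\phi$ \defi{$(d,Z)$-admissible} if it is equivariant of size at most $d$, and for each point of $\PP\setminus Z$ it is split by a form of degree at most $d$ that does not vanish at that point.
\end{definition}

If $f$ annihilates $\coker(\phi)$ then $f\cdot\mathrm{id}=\phi\psi$ for some $\psi$, so $f$ splits $\phi$. The presentations in the Main Theorem are therefore $(d,Z)$-admissible. The dual of a $(d,Z)$-admissible map is again $(d,Z)$-admissible.

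Let $\KK$ be an algebraic closure of the field $\kk(t_{ij}:1\leq i,j\leq n)$, and indicate extension of scalars by a subscript $\KK$. We set $\ell_i=\sum_j t_{ij}x_j$, and for a graded $S$-module $M$ we define
\[M_{(s)}=M_{\KK}/(\ell_1,\cdots,\ell_s)M_{\KK},\qquad 0\leq s\leq n.\]
Note that $\reg(M_{(0)})=\reg(M)$. These fixed linear forms are in general position with respect to everything defined over $\kk$, in the following standard sense.
\begin{itemize}
\item[(G1)] The kernel of $\ell_{s+1}$ on $M_{(s)}$ has finite length. Consequently, $\Tor_i^{S_{\KK}}(M_{\KK},S_{(s)})$ has finite length for $i\geq 1$.
\item[(G2)] If $Y\subseteq\PP$ is locally closed of pure dimension $m$, then $Y_{\KK}\cap\Proj(S_{(s)})$ is empty for $s>m$, and is non-empty of pure dimension $m-s$ for $s\leq m$.
\end{itemize}

\subsection{Two estimates for regularity}\label{subsec:estimates}

Let $T$ be a standard graded polynomial ring in at most $n$ variables over a field, with maximal homogeneous ideal $\m$. We write $a_j(M)$ for the top degree of $H^j_{\m}(M)$, so that $\reg(M)=\max_j(a_j(M)+j)$, and we write $\lambda(M)$ for the length of $H^0_{\m}(M)$. The first estimate is a version of \cite[Lemma~1.6]{GLP}.

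\begin{lemma}\label{lem:GLP}
Let $F_{n+1}\to\cdots\to F_0$ be a complex of graded free $T$-modules generated in degrees at most $t$. If $\dim H_i(F)\leq 1$ for $1\leq i\leq n$, then $\reg(H_0(F))\leq t$.
\end{lemma}

\begin{proof}
Let $N_i$ and $Q_i$ be the image and the cokernel of $F_{i+1}\to F_i$. The exact sequences
\[0\lra N_i\lra F_i\lra Q_i\lra 0,\qquad 0\lra H_{i+1}(F)\lra Q_{i+1}\lra N_i\lra 0\]
show that for $j\geq 0$ we have $a_j(Q_i)\leq\max(a_j(F_i),a_{j+1}(N_i))$ if $i\leq n$, and $a_{j+1}(N_i)\leq a_{j+1}(Q_{i+1})$ if $i<n$. Since $H^{j+n+1}_{\m}(N_n)=0$, we obtain $a_j(Q_0)\leq\max_i a_{j+i}(F_i)\leq t-j$.
\end{proof}

The second estimate is essentially the inductive step of \cite{CS}.

\begin{lemma}\label{lem:CS}
Let $M=T/J$ with $J$ a proper homogeneous ideal, let $\ell$ be a non-zero linear form such that $0:_M\ell$ has finite length, and let $\overline M=M/\ell M$.
\begin{enumerate}
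\item We have $\lambda(M)\leq(\reg(M)+1)\cdot\lambda(\overline M)$.
\item If $J$ is generated in degrees at most $m$ and $\reg(\overline M)+1\leq m$, then $\reg(M)+1\leq m+\lambda(\overline M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=H^0_{\m}(M)$. Since $\ell$ is a non-zero divisor on $M/H$, the module $H/\ell H$ embeds in $H^0_{\m}(\overline M)$, and $\reg(M/H)\leq\reg(\overline M)$. In particular, $H$ has at most $\lambda(\overline M)$ homogeneous generators over the polynomial ring in $\ell$, so each of its graded pieces has dimension at most $\lambda(\overline M)$. As $H$ lives in degrees $0,\cdots,\reg(M)$, this proves (1).

For (2), note that $(0:_M\ell)(-1)$ is the kernel of $J/\ell J\to T/\ell T$. The source of this map is generated in degrees at most $m$ and its image has regularity at most $m$, so the kernel is generated in degrees at most $m+1$. Thus $0:_M\ell$ is generated in degrees at most $m$. Its length equals that of $H/\ell H$, so it vanishes in degrees $\geq m+\lambda(\overline M)$. It contains the top degree part of $H$, hence $a_0(M)<m+\lambda(\overline M)$. Together with $\reg(M/H)<m$, this gives (2).
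\end{proof}

\subsection{Flat descent with degree bounds}\label{subsec:descent}

Each finitely generated algebra over a field will be given a fixed finite set of generators. An element has \defi{degree at most $e$} if it can be written as a polynomial of degree at most $e$ in these generators, and a vector or matrix has degree at most $e$ if its entries do. No homogeneity is implied. A fixed algebra homomorphism increases degrees by at most a constant factor. The degree of a product of matrices is at most the sum of their degrees, whatever their dimensions.

Let $P$ be a finitely generated algebra over a field. We call a $P$-algebra $A$ \defi{elementary} if it is obtained from $P$ in finitely many steps, each of which either inverts one element or passes to a finite free algebra. Elementary algebras are flat.

\begin{lemma}\label{lem:cover}
Let $B$ be a finitely generated $P$-algebra, and let $\Omega$ be the image of the flat locus of $\Spec(B)\to\Spec(P)$. There are finitely many elementary $P$-algebras $A$, each with a $P$-algebra homomorphism $B\to A$, such that the images of their spectra cover $\Omega$.
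\end{lemma}

\begin{proof}
The set $\Omega$ is open, and the flat locus is an fppf covering of it. Every fppf covering of $\Omega$ is refined by a covering whose members have the form
\[Y'\lra U'\subseteq Y\lra U\subseteq\Omega,\]
where the inclusions are open and the arrows are finite, locally free and surjective (\cite[Tag~05WN]{Stacks}; see also \cite[17.16.2, 18.12.1, 18.4.6]{EGA}). Given a point of $\Omega$, choose a point above it in one such $Y'$. Shrink $U$ around its image to a principal open subset of $\Spec(P)$ over which $Y$ is free, and then shrink $U'$ to a principal open subset of $Y$ over which $Y'$ is free. Now $Y'$ is the spectrum of an elementary algebra, and its image is an open neighborhood of the given point. Finitely many such neighborhoods cover $\Omega$.
\end{proof}

\begin{lemma}\label{lem:descent}
For each elementary $P$-algebra $A$ there is a constant $c$ with the following property. Let $\phi$ be any matrix over $P$, and let $w$ be a vector over $A$ of degree at most $e$, where $e\geq1$, such that $\phi w=0$. Then $w=\sum_j a_jw_j$, where $a_j\in A$, the $w_j$ are vectors over $P$ with $\phi w_j=0$, and all $a_j$ and $w_j$ have degree at most $c\cdot e$.
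\end{lemma}

\begin{proof}
The property is preserved under composition, so we may assume that $A$ is obtained in one step. Suppose that $A=P[1/h]$, and choose $c_0$ such that $h^{c_0}$ annihilates the kernel of $P\to A$. We have $w=h^{-e}w'$, where $w'$ is a vector over $P$ of degree at most a constant times $e$. The entries of $\phi w'$ vanish in $A$, so $w_1=h^{c_0}w'$ and $a_1=h^{-e-c_0}$ are as required.

Suppose that $A$ is free over $P$ with basis $a_1,\cdots,a_m$, and write $w=\sum_j a_jw_j$. Then $\phi w_j=0$ for all $j$. Each generator of $A$ acts on this basis by a fixed matrix over $P$, so the coordinates of an element of degree at most $e$ have degree at most a constant times $e$.
\end{proof}

It is essential for us that $c$ does not depend on $\phi$.

\section{Hyperplane sections of equivariant modules}\label{sec:sections}

We now prove the Main Theorem, in the following form. Its applications to invariant ideals are given in Sections~\ref{subsec:ideals} and~\ref{subsec:ext}.

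\begin{theorem}\label{thm:main}
There is a constant $C\geq 1$, depending only on $G$, $V$ and $E$, such that if $M$ is the cokernel of a $(d,Z)$-admissible map, then
\begin{equation}\label{eq:step}
\reg(M_{(s)})\leq C\cdot\max\bigl(d,\reg(M_{(s+1)})\bigr)\quad\mbox{for all }0\leq s<n\mbox{ with }s\notin\B(Z).
\end{equation}
If $Z$ is a finite union of orbits, then $\reg(M)\leq C^n\cdot d$.
\end{theorem}

The last assertion follows from (\ref{eq:step}), since in that case $\B(Z)=\emptyset$, and $\reg(M_{(n)})\leq d$. To prove (\ref{eq:step}) we fix $s$, and we let $\overline S=S_{(s+1)}$ and $\Lambda=\Spec(\overline S)\subseteq V_{\KK}$. The action map
\[\alpha:G_{\KK}\times\Lambda\lra V_{\KK},\qquad (g,y)\mapsto g\cdot y,\]
makes $B=\KK[G]\oo_{\KK}\overline S$ into an $S_{\KK}$-algebra. We measure degrees in $B$ using bases of $E$ and of $\overline S_1$ as generators.

\begin{lemma}\label{lem:flat}
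Let $x\neq 0$ be a $\kk$-point of $V$ whose class $[x]\in\PP$ has an orbit $O$ of dimension greater than $s$. Then $\alpha^{-1}(x)$ is non-empty, and $\alpha$ is flat at all of its points.
\end{lemma}

\begin{proof}
The fiber $\alpha^{-1}(x)$ is identified with the preimage of $O_{\KK}\cap\Proj(\overline S)$ under the map $G_{\KK}\to O_{\KK}$, $g\mapsto g^{-1}[x]$. The fibers of this map are cosets of the stabilizer of $[x]$. By (G2), $\alpha^{-1}(x)$ is therefore non-empty of pure dimension
\[\dim(G)-(s+1)=\dim(G_{\KK}\times\Lambda)-\dim(V).\]
The source and target of $\alpha$ are smooth, so flatness follows from \cite[Theorem~23.1]{Mat}.
\end{proof}

By Lemmas~\ref{lem:cover} and~\ref{lem:flat}, there is a finite set $\mathcal{A}$ of elementary $S_{\KK}$-algebras $A$, each with an $S_{\KK}$-algebra map $B\to A$, such that every $x$ as in Lemma~\ref{lem:flat} lies in the image of some $\Spec(A)$. We fix $\mathcal{A}$. \emph{It depends only on $G$, $V$ and $s$.}

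Now let $\phi_1:F_1\to F_0$ be a $(d,Z)$-admissible map with cokernel $M$, where $F_i=S\oo W_i$, and set
\[D=\max\bigl(d,\reg(M_{(s+1)})\bigr).\]
We write $O(D)$ for a quantity bounded by $D$ times a constant that depends only on $G$, $V$ and $E$. We choose homogeneous bases for all graded free modules, and regard maps as matrices. A matrix over $S$ is viewed over $B$, and over each $A\in\mathcal{A}$, by means of $\alpha$.

\begin{lemma}\label{lem:P}
There is a complex of finite free $B$-modules $P_{n+1}\to\cdots\to P_0$, with differentials $\partial_i:P_i\to P_{i-1}$, such that:
\begin{enumerate}
\item Each $\partial_i$ has degree $O(D)$.
\item For $1\leq i\leq n$, every cycle in $P_i$ of degree at most $e$ is the boundary of a vector of degree at most $2e+O(D)$.
\item There are isomorphisms $\rho_i:P_i\to F_i\oo_S B$ for $i=0,1$, with $\phi_1\rho_1=\rho_0\partial_1$, such that $\rho_i$ and $\rho_i^{-1}$ have degree at most $d$.
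\end{enumerate}
\end{lemma}

\begin{proof}
The restriction $\overline\phi_1$ of $\phi_1$ to $\Lambda$ presents $M_{(s+1)}$, so its kernel has regularity at most $D+2$. We extend $\overline\phi_1$ by a minimal free resolution of this kernel. This gives a graded free resolution $\overline P$ of $M_{(s+1)}$ over $\overline S$, whose generators have degrees between $-d$ and $D+n+2$. We let $P_i=\KK[G]\oo_{\KK}\overline P_i$, and (1) is clear.

For (2), expand a cycle of degree at most $e$ in a basis of $E^e$. The coefficients are cycles in $\overline P_i$ whose entries have degree at most $e$. Each homogeneous component of such a cycle is the boundary of a homogeneous element, whose entries have degree at most $e+O(D)$. Recombining these elements proves (2).

For (3), let $\rho_i$ be the matrix over $\kk[G]$ that describes the action of $G$ on $W_i$. Both $\rho_i$ and its inverse have entries in $E^d$. The equivariance of $\phi_1$ says that $\phi_1(g\cdot y)\rho_1(g)=\rho_0(g)\phi_1(y)$, and restricting to $y\in\Lambda$ gives the required identity.
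\end{proof}

The heart of the proof is the descent of this resolution to $S$.

\begin{proposition}\label{prop:complex}
The map $\phi_1$ extends to a complex of graded free $S$-modules
\[F_{n+1}\overset{\phi_{n+1}}{\lra}F_n\lra\cdots\lra F_1\overset{\phi_1}{\lra}F_0,\]
with generators in degrees between $-d$ and $O(D)$, such that for $1\leq i\leq n$ the support of $H_i(F)$ in $\PP$ is contained in $Z_{\leq s}$.
\end{proposition}

\begin{proof}
For $i=1,\cdots,n$ in turn, we will choose a constant $c_i$ and define
\begin{equation}\label{eq:Fi}
F_{i+1}=S\oo_{\kk}(\ker\phi_i)_{\leq c_iD},
\end{equation}
with $\phi_{i+1}$ the natural map to $F_i$. We check that for $c_i$ large enough, $H_i(F)$ vanishes both outside $Z$ and along the orbits of dimension greater than $s$.

\smallskip
\noindent\emph{Points outside $Z$.} Let $f$ be a form of degree at most $d$ that splits $\phi_i$, say $\phi_i\psi\phi_i=f\phi_i$. The endomorphism $f-\psi\phi_i$ of $F_i$ sends the generators to homogeneous elements of $\ker(\phi_i)$ of degree $O(D)$. For $c_i$ large we can therefore write
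\[f-\psi\phi_i=\phi_{i+1}\psi'.\]
This shows that $f$ annihilates $H_i(F)$, and composing with $\phi_{i+1}$ shows that $f$ splits $\phi_{i+1}$. By induction, each form of degree at most $d$ that splits $\phi_1$ annihilates $H_1(F),\cdots,H_n(F)$. These modules are thus supported in $Z$.

\smallskip
\noindent\emph{Orbits of dimension greater than $s$.} Along with $\phi_1,\cdots,\phi_i$, we construct for each $A\in\mathcal{A}$ matrices of degree $O(D)$
\[u_j:F_j\oo_S B\to P_j,\qquad v_j:P_j\oo_B A\to F_j\oo_S A\qquad(0\leq j\leq i),\]
\[h_j:F_j\oo_S A\to F_{j+1}\oo_S A\qquad(0\leq j<i),\]
such that the $u_j$ and the $v_j$ commute with the differentials, and such that over $A$ we have
\begin{equation}\label{eq:homotopy}
1-v_ju_j=\phi_{j+1}h_j+h_{j-1}\phi_j\quad\mbox{for }0\leq j<i,
\end{equation}
the last term being zero if $j=0$. For $i=1$ we use Lemma~\ref{lem:P}(3), and take $u_j=\rho_j^{-1}$, $v_j=\rho_j$ and $h_0=0$.

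Suppose that the construction has been made for some $i\leq n$, and let
\[\tau=1-v_iu_i-h_{i-1}\phi_i.\]
Using (\ref{eq:homotopy}) for $j=i-1$, we find
\[\phi_i\tau=(1-v_{i-1}u_{i-1}-\phi_ih_{i-1})\phi_i=0,\qquad \phi_iv_i\partial_{i+1}=v_{i-1}\partial_i\partial_{i+1}=0.\]
The columns of $\tau$ and of $v_i\partial_{i+1}$ are therefore syzygies of $\phi_i$ over $A$, of degree $O(D)$. By Lemma~\ref{lem:descent} they are $A$-linear combinations, with coefficients of degree $O(D)$, of syzygies of $\phi_i$ over $S_{\KK}$ of degree $O(D)$. None of these bounds involves $c_i$. For $c_i$ large, the latter syzygies thus lie in the $\KK$-span of $(\ker\phi_i)_{\leq c_iD}$, for every $A\in\mathcal{A}$. By (\ref{eq:Fi}), we obtain matrices $h_i$ and $v_{i+1}$ of degree $O(D)$ with
\begin{equation}\label{eq:next}
\tau=\phi_{i+1}h_i,\qquad v_i\partial_{i+1}=\phi_{i+1}v_{i+1}.
\end{equation}
The first equality is (\ref{eq:homotopy}) for $j=i$. The columns of $u_i\phi_{i+1}$ are cycles in $P_i$ of degree $O(D)$, so Lemma~\ref{lem:P}(2) provides $u_{i+1}$ of degree $O(D)$ with $\partial_{i+1}u_{i+1}=u_i\phi_{i+1}$. This completes the inductive step. There are only $n$ steps, so all constants depend only on $G$, $V$ and $E$.

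Finally, let $z\in\ker(\phi_i)$. Then $u_iz$ is a cycle in $P_i$, so $u_iz=\partial_{i+1}p$ for some $p$. By (\ref{eq:next}), in $F_i\oo_SA$ we have
\[z=\tau z+v_iu_iz=\phi_{i+1}(h_iz+v_{i+1}p).\]
Since $A$ is flat over $S$, this says that $H_i(F)\oo_SA=0$. Flat local homomorphisms are faithfully flat, so $H_i(F)$ vanishes at every point in the image of $\Spec(A)$. By the choice of $\mathcal{A}$, its support meets no orbit of dimension greater than $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be the complex in Proposition~\ref{prop:complex}. Since $s\notin\B(Z)$, we have $\dim(Z_{\leq s})\leq s$, so by (G2) the set $(Z_{\leq s})_{\KK}\cap\Proj(S_{(s)})$ is finite. At all other points of $\Proj(S_{(s)})$, the complex $F_{\KK}$ is the beginning of a free resolution of $M_{\KK}$. For $1\leq i\leq n$, the module $H_i(F\oo_SS_{(s)})$ agrees at these points with $\Tor_i^{S_{\KK}}(M_{\KK},S_{(s)})$, so it vanishes there by (G1). It therefore has Krull dimension at most $1$. Applying Lemma~\ref{lem:GLP} to $F\oo_SS_{(s)}$ gives $\reg(M_{(s)})\leq O(D)$, which is (\ref{eq:step}).
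\end{proof}

\subsection{The proof of the Theorem on Regularity of Invariant Ideals}\label{subsec:ideals}

The module $M=S/I$ is the cokernel of the $(d,Z)$-admissible map $S\oo I_{\leq d}\to S$. For $0\leq s\leq n$ we set
\[m_s=\max\bigl(d,\ \reg(M_{(s)})+1,\ \cdots,\ \reg(M_{(n)})+1\bigr),\qquad\lambda_s=\lambda(M_{(s)}).\]
Since $M_{(n)}=\KK$, we have $m_n=d$ and $\lambda_n=1$. By (G1) and Lemma~\ref{lem:CS}(1), we have $\lambda_s\leq m_s\lambda_{s+1}$, and hence $\lambda_s\leq m_s\cdots m_{n-1}$. Using Theorem~\ref{thm:main} when $s\notin\B(Z)$, and Lemma~\ref{lem:CS}(2) when $s\in\B(Z)$ (so that $s\leq n-2$), we obtain
\[m_s\leq\begin{cases}(C+1)\cdot m_{s+1}&\mbox{if }s\notin\B(Z),\\ m_{s+1}+\lambda_{s+1}\leq 2\,m_{s+1}\cdots m_{n-1}&\mbox{if }s\in\B(Z).\end{cases}\]
It follows that $m_s$ is at most a constant times $d^{\,e_s}$, where $e_n=1$ and
\[e_s=\begin{cases}e_{s+1}&\mbox{if }s\notin\B(Z),\\ e_{s+1}+\cdots+e_{n-1}&\mbox{if }s\in\B(Z).\end{cases}\]
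The constant can be taken independent of $Z$, as there are finitely many possibilities for $\B(Z)$. We always have $e_{s+1}\leq e_s\leq n\cdot e_{s+1}$, and $e_s=2e_{s+1}$ when both $s$ and $s+1$ lie in $\B(Z)$. Hence $e_0\leq n^r\cdot2^{b-r}=e(Z)$, and (\ref{eq:general}) follows from $\reg(I)\leq m_0$.\qed

\subsection{The proof of the Theorem on Ext Modules and Colon Ideals}\label{subsec:ext}

Let $Z$ be the zero locus of $I$, so that $\reg(I)=O(d)$ by (\ref{eq:linear}). We build an equivariant free resolution of $S/I$, with terms $F_i=S\oo W_i$ and differentials $\phi_i$, by taking
\[W_0=\kk,\qquad W_1=I_{\leq d},\qquad W_{i+1}=(\ker\phi_i)_{\leq t_i},\quad\mbox{where }t_i=\reg(\ker\phi_i).\]
Setting $t_0=\reg(I)$, we have $t_i\leq\max(\reg(F_i),t_{i-1}+1)$ and $W_{i+1}\subseteq S_{\leq t_i}\oo W_i$. By induction, $W_i$ has size $O(d)$ for $i\leq n+1$. Multiplication by a form $f\in I$ is null-homotopic on the resolution, so $f$ splits each $\phi_i$. The dual maps $\phi_1^*,\cdots,\phi_{n+1}^*$ are therefore $(O(d),Z)$-admissible. By Theorem~\ref{thm:main}, their cokernels have regularity at most $O(d)$, and so do their images. The same holds for the $\Ext$ modules, because $\Ext^0_S(S/I,S)=0$ and there are exact sequences
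\[0\lra\Ext^j_S(S/I,S)\lra\coker(\phi_j^*)\lra\im(\phi_{j+1}^*)\lra0\qquad(1\leq j\leq n).\]

For the colon ideal, let $U=J_{\leq d}$. The inclusion $U\subseteq S$ defines an invariant element of degree zero in $S\oo U^*$, which gives an exact sequence
\[0\lra S/(I:J)\lra(S/I)\oo U^*\lra Q\lra0.\]
The module $Q$ is annihilated by $I$, and it has a presentation of size at most $2d$, with $W_0=U^*$ and $W_1=\kk\oplus(I_{\leq d}\oo U^*)$. Theorem~\ref{thm:main} gives $\reg(Q)\leq O(d)$, and the bound for $S/(I:J)$ follows.\qed

\section{Actions with finitely many orbits}\label{sec:finite}

Here we prove the Theorem on Equivariant Modules. Every $R$-module is annihilated by the equations of $R$, which have fixed degrees. The implication $(1)\Rightarrow(2)$ is therefore Theorem~\ref{thm:main} with $Z=\Proj(R)$, and $(2)\Rightarrow(3)$ is clear. For $(3)\Rightarrow(1)$ we substitute a rational invariant into a Kronecker pencil.

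\begin{proposition}\label{prop:converse}
If $G$ has infinitely many orbits on $\Proj(R)$, then for some $d$ there are equivariant graded $R$-modules of arbitrarily large regularity having presentations over $S$ of size at most $d$.
\end{proposition}

\begin{proof}
Suppose first that $G$ is connected. Let $Z\subseteq\Proj(R)$ be minimal among the closed $G$-stable subsets with infinitely many orbits. Then $Z$ is irreducible and has no dense orbit. By Rosenlicht's theorem that rational invariants separate general orbits \cite{Ros}, there is a non-constant $u\in\kk(Z)^G$. Let $R'$ be the homogeneous coordinate ring of $Z$, a domain which is a quotient of $R$. The ideal $\{a\in R':ua\in R'\}$ is non-zero, homogeneous and $G$-stable. Let $W$ be one of its non-zero graded pieces, and let $\pi:R'\oo W\to R'$ be the multiplication map, with image $\mathfrak{a}$. For $q\geq1$ we define an equivariant degree preserving map
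\[\theta_q:(R'\oo W)^{\oplus(q+1)}\lra(R')^{\oplus q},\qquad(w_0,\cdots,w_q)\mapsto\bigl(u\cdot\pi(w_{i-1})-\pi(w_i)\bigr)_{1\leq i\leq q}.\]
Its cokernel $M_q$ is generated by invariants of degree zero, and its relations over $S$ are generated in degrees at most some $d$ that is independent of $q$. These relations form a subrepresentation of $(S_{\leq d})^{\oplus q}$, so $M_q$ has a presentation of size at most $d$.

Assume that $\reg(M_q)$ is bounded. Then all the modules $\ker(\theta_q)$ are generated in degrees at most some fixed $D$. The map $(w_0,\cdots,w_q)\mapsto\pi(w_0)$ sends $\ker(\theta_q)$ onto
\[\mathfrak{a}_q=\{a\in R':u^ia\in\mathfrak{a}\mbox{ for }0\leq i\leq q\},\]
which is non-zero since it contains $W^{q+1}$. The spaces $(\mathfrak{a}_q)_{\leq D}$ thus form a descending chain of non-zero finite dimensional graded vector spaces, so they have a common homogeneous element $a\neq0$. All the $u^ia$ then lie in a single graded piece of $R'$. This is impossible, because $u$ is transcendental over $\kk$.

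For arbitrary $G$, we apply the above to the identity component $G^\circ$, and replace $M_q$ by the induced module $\bigoplus_{g\in G/G^\circ}g\cdot M_q$. This changes neither the regularity nor the degrees of the relations. The generators become copies of the fixed representation $\kk[G/G^\circ]$, so the size of the presentations remains bounded.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We finish by proving the Theorem on Lower Bounds. The ideals are pulled back along the rational invariants of $Z$, and the results of Section~\ref{subsec:descent} show that large syzygies survive this operation.

Let $R$ be the homogeneous coordinate ring of $Z$, and let $u_1,\cdots,u_\mu\in\kk(Z)^G$ be algebraically independent. Choose $m\geq1$ such that the $G$-stable space
\[W=\{a\in R_m:u_ia\in R\mbox{ for all }i\}\]
contains some $w\neq0$. The polynomial ring $P=\kk[u_1,\cdots,u_\mu]$ is a subring of $R_w=R[1/w]$. By generic flatness, after adding constants to the $u_i$ we may assume that the origin lies in the image of the flat locus of $\Spec(R_w)\to\Spec(P)$. Lemma~\ref{lem:cover} gives an elementary $P$-algebra $A$ and a $P$-algebra map $R_w\to A$, such that the image of $\Spec(A)$ contains the origin. The implied constants below depend only on these choices.

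Let $f_1,\cdots,f_q\in P$ be forms of degree at most $d$ that minimally generate an ideal with a minimal first syzygy of degree $\sigma_\mu(d)$. Each $f_j\cdot W^d$ is a $G$-stable subspace of $R_{md}$. Let $\overline I\subseteq R$ be the ideal generated by these subspaces, and let $I$ be its preimage in $S$. Then $I$ is an invariant ideal generated in degrees $O(d)$, with zero locus in $Z$. Writing $D=\max(d,\reg(I))$, we have to show that $\sigma_\mu(d)=O(D)$.

Choose a basis $\{\omega\}$ of $W^d$ that contains $w^d$. Since $\reg(\overline I)\leq O(D)$, the relations over $R$ among the elements $f_j\omega$ are generated in degrees $O(D)$. Consider the map of free $R_w$-modules that sends the basis vector indexed by $(j,\omega)$ to $\omega/w^d$ times the basis vector indexed by $j$. It is surjective, and it carries the relations among the $f_j\omega$ onto the relations among the $f_j$. The latter are therefore generated over $R_w$ by vectors of degree $O(D)$.

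Let $N\subseteq P^{\oplus q}$ be the graded module of relations among the $f_j$ over $P$. By the previous paragraph and Lemma~\ref{lem:descent}, there is a graded submodule $N'\subseteq N$, generated in degrees $O(D)$, such that the image of $N$ in $A^{\oplus q}$ lies in the $A$-span of $N'$. Since $A$ is flat, $(N/N')\oo_PA=0$, so $N/N'$ vanishes at the origin. A graded module that vanishes at the origin is zero, hence $N=N'$ and $\sigma_\mu(d)=O(D)$.\qed

\end{document}
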